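\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usetikzlibrary{cd}

\title{The classification of $K$-bad spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\hK}{\hat{K}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}

\begin{document}

\begin{abstract}
Let $K$ be complex periodic $K$-theory localized at a prime $p$. We determine which spheres are $K$-good and which are $K$-bad, in every dimension and at every prime. For $n\ge 1$, the sphere $S^{2n+1}$ is $K$-bad exactly when $p-1$ divides $n-1$, and $S^{2n}$ is $K$-bad exactly when $p-1$ divides $2n-2$ or $n=2$. This settles the cases left open by Bendersky and Thompson, among them $S^3$, and extends their theorem to even spheres and to the prime $2$. At odd primes we also find the set of components of the completion. At $2$ we show that the completion of a simply connected sphere is never path connected.
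\end{abstract}

\maketitle

\section{\bf $K$-completion, $K$-good and $K$-bad spheres}

Fix a prime $p$, which may be $2$, and let $K=KU_{(p)}$. We write $\Z_p$ for the $p$-adic integers, $X^{\wedge}$ for the $p$-completion of a space or spectrum, $X_{\Q}$ for its rationalization, and $X_K$ for its Bousfield localization at $K$. Spaces are pointed, and fibers, limits and totalizations are taken in the homotopy sense. We put $Q=\Omega^\infty\Sigma^\infty$.

We work with completions as they are set up by Bousfield in \cite{B03}. A space is \emph{injective} if it is a retract of $\Omega^\infty N$ for a $K$-module spectrum $N$. A \emph{weak resolution} of $X$ is an augmented cosimplicial space $X\to Y^\bullet$ with injective terms $Y^s$, such that $N^*(Y^\bullet)\to N^*(X)$ is acyclic for every $N$. Any weak resolution computes the \emph{$K$-completion} $\hat X_K=\Tot Y^\bullet$, as well as the derived functors of any homotopy functor with values in an abelian category (Section 6 of \cite{B03}). Using only $p$-complete modules $N$ gives the $p$-adic $K$-completion, which we denote simply by $\hat X$. Using all $KU$-modules gives the integral completion $\hat X_{KU}$.

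\begin{definition}[See Definition 8.3 of \cite{B03}]
A space $X$ is $K$-good if the completion map of the space $\hat X_K$ is an equivalence. Otherwise it is $K$-bad.
\end{definition}

By Proposition 8.5 of \cite{B03}, $X$ is $K$-good if and only if $X\to\hat X_K$ is a $K_*$-isomorphism. As $\hat X_K$ is always $K$-local, this says that $X_K\simeq\hat X_K$. The same remarks apply to $KU$. The circle is $K$-good because it is a retract of the infinite unitary group.

Mahowald and Thompson determined $S^{2n+1}_K$ in \cite{MT}. For $p$ odd, Bendersky and Thompson showed in \cite{BT1} that it has the same homotopy groups as the completion in degrees $\ge2$. In \cite{BT2} they proved that $S^{2n+1}$ is nevertheless $K$-bad if $p$ is odd, $n\ge2$ and $(p-1)\mid(n-1)$. They left open the case of $S^3$. They also left open whether the remaining odd spheres are $K$-good, since their completions were not known to be path connected. Our main result is the following.

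\begin{theorem}\label{main}
Let $p$ be any prime and $d\ge2$. Put $w=(d+1)/2$ if $d$ is odd and $w=d$ if $d$ is even. Then $S^d$ is $K$-bad if and only if $d=4$ or $(p-1)\mid(w-2)$. More precisely:
\begin{enumerate}
\item If $p=2$, then $\widehat S^d_K$ is not path connected.
\item If $p$ is odd and $d=2$ or $3$, then $\pi_0\widehat S^d_K$ is in bijection with $\Z/p^\infty$. Moreover $\pi_1\widehat S^3_K\cong\Z/p^\infty\oplus\Z/p^\infty$.
\item If $p$ is odd, then $\widehat S^4_K$ is path connected. Its fundamental group is $\Z/p^\infty$ for $p\ge5$, and has $\Z/3^\infty$ as a normal subgroup of index $3$ for $p=3$.
\item If $p$ is odd and $d\ge5$, then $\widehat S^d_K$ is path connected and its universal cover is $S^d_K$. Its fundamental group is $\Z/p$ if $(p-1)\mid(w-2)$, and is trivial otherwise.
\end{enumerate}
\end{theorem}

The proof has two further consequences.

\begin{theorem}\label{further}
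\begin{enumerate}
\item Every sphere of dimension at least $2$ is $KU$-bad.
\item Let $X$ be a connected finite complex for which the Hurewicz map $\pi_3X\to H_3(X;\Q)$ is nonzero, for instance a nonabelian compact connected Lie group. Then at every prime $\hat X_K$ has infinitely many components, and $X$ is $K$-bad.
\end{enumerate}
\end{theorem}

We do not determine the number of components of $\widehat S^d_K$ at the prime $2$.

Our arguments depend on Bousfield's work in \cite{B94}, \cite{B96} and \cite{B03}. The ideas of completing the James--Hopf fiber sequence and of looping down a stable resolution are taken from \cite{BT2}. The description of the $E_2$-term by $\Ext$ groups of Adams modules is a variant of those in \cite{BT1} and \cite{BD}; see also \cite{B99}. We gain control of $\pi_0$ and $\pi_1$ by using resolutions with simply connected terms and filtering them by their Postnikov towers. Even spheres require a separate comparison with the localization. At the prime $2$ there is no vanishing line at $E_2$, and we construct an extra component from classes in real $K$-theory.

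\section{\bf The $p$-adic $K$-completion of a fiber sequence}

Write $\hK^*X=\{K^0(X;\Z_p),K^{-1}(X;\Z_p)\}$, with its profinite topology. A \emph{$K/p$-equivalence} is a map inducing an isomorphism in $K_*(-;\Z/p)$. Such a map induces an isomorphism in $\hK^*$ and an equivalence of $p$-adic $K$-completions. Recall that a torsion free abelian pro-$p$ group is projective, and is flat for the completed tensor product $\hot$.

Call a $K$-module \emph{pro-free} if it is the $p$-completion of a wedge of suspensions of $K$. Equivalently, it is $p$-complete with torsion free homotopy. If $\hK^*X$ is torsion free, then $(K\wedge X_+)^\wedge$ is pro-free and its homotopy is the continuous dual of $\hK^*X$. Such spaces satisfy the K\"unneth formula with respect to $\hot$.

\begin{definition}
A space is admissible if it is simply connected and $\hK^*$ of it is torsion free. A space is standard if it is equivalent to $\Omega^\infty\tau_{\ge c}N$, with $N$ pro-free and $c=2$ or $3$. A resolution of an admissible space $X$ is an augmented cosimplicial space $X\to Y^\bullet$ with standard terms such that $\hK^*Y^\bullet\to\hK^*X$ is acyclic.
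\end{definition}

A standard space is the $p$-completion of a weak product of copies of $SU$ and of $BU$ (for $c=2$) or $BSU$ (for $c=3$). So it is admissible and is a retract of $\Omega^\infty N$. The acyclic complex of a resolution consists of projectives, hence is contractible. The cohomology of an admissible space with coefficients in any $p$-complete $K$-module is an additive functor of $\hK^*$, by the universal coefficient theorem. Thus a resolution is a weak resolution for the $p$-adic theory, and
\[
\hat X=\Tot Y^\bullet,\qquad E_2^{s,t}(X)=\pi^s\pi_tY^\bullet\quad(s\ge0,\ t\ge2)
\]
do not depend on its choice.

The functor $R_cX=\Omega^\infty\tau_{\ge c}(K\wedge X)^\wedge$ is a triple on $(c-1)$-connected spaces. The augmented cosimplicial space $X\to R_c^{\bullet+1}X$ splits after applying $(K\wedge-)^\wedge$. For admissible $X$ it is therefore a functorial resolution. Every resolution is linked to one of these by the natural maps of resolutions
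\begin{equation}\label{zigzag}
R_2^{\bullet+1}X\longrightarrow\operatorname{diag}R_2^{\bullet+1}Y^\bullet\longleftarrow Y^\bullet .
\end{equation}

Let $P_t$ be the $t$th Postnikov section. Then $\Tot Y^\bullet=\lim_t\Tot P_tY^\bullet$. The fiber of $\Tot P_tY^\bullet\to\Tot P_{t-1}Y^\bullet$ over the basepoint is $\Tot K(\pi_tY^\bullet,t)$, and by Chapter X of \cite{BK}
\begin{equation}\label{layers}
\pi_i\Tot K(\pi_tY^\bullet,t)=\pi^{t-i}\pi_tY^\bullet,\qquad i\ge0.
\end{equation}
If $E_2^{*,t}(X)=0$ for $t<t_0$, then $\Tot P_{t_0-1}Y^\bullet$ is contractible, and we get an edge homomorphism
\[
e:\pi_i\hat X\longrightarrow\pi_i\Tot P_{t_0}Y^\bullet=E_2^{t_0-i,t_0}(X),\qquad i\ge1.
\]
By (\ref{zigzag}) it is natural in $X$ and independent of the resolution.

A \emph{Leray--Hirsch sequence} will mean a fiber sequence $F\to X\to B$ of admissible spaces for which $\hK^*X\to\hK^*F$ is onto. The next statement is a form of Theorem 11.7 of \cite{B03}. We include the proof because we need the resolutions themselves.

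\begin{theorem}\label{fiber}
Let $F\to X\to B$ be a Leray--Hirsch sequence of $(c-1)$-connected spaces, and let $F^\bullet$ be the fiber of $R_c^{\bullet+1}X\to R_c^{\bullet+1}B$. Then $\hK^*X\cong\hK^*B\hot\hK^*F$ as $\hK^*B$-modules, each fiber sequence $F^s\to R_c^{s+1}X\to R_c^{s+1}B$ is a product, and $F\to F^\bullet$ is a resolution.
\end{theorem}

\begin{proof}
Choose a continuous additive section of $\hK^*X\to\hK^*F$ which preserves $1$. It is dual to a $K$-module retraction $(K\wedge X_+)^\wedge\to(K\wedge F_+)^\wedge$. Together with $X\to B\times X$, this gives a map
\[
(K\wedge X_+)^\wedge\longrightarrow(K\wedge B_+\wedge F_+)^\wedge .
\]
This map is the completed homotopy colimit over $B$ of the restrictions of the retraction to the fibers. These are equivalences since $B$ is connected. This proves the first claim, and shows that $(K\wedge X)^\wedge\to(K\wedge B)^\wedge$ has a section.

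Hence $R_cX\to R_cB$ has a section. By induction the map of $K$-modules $(K\wedge R_c^sX)^\wedge\to(K\wedge R_c^sB)^\wedge$ has a section for every $s\ge0$. Its fiber $N^s$ is pro-free, so $F^s=\Omega^\infty\tau_{\ge c}N^s$ is standard and the fiber sequence is a product.

Now form the double complex
\[
(s,k)\longmapsto\hK^*(R_c^{s+1}X)\hot\hK^*(R_c^{s+1}B)^{\hot k},
\]
with the bar differential in the $k$-direction. For fixed $s$ it resolves $\hK^*F^s$. For fixed $k$ it resolves $\hK^*X\hot(\hK^*B)^{\hot k}$, by the Eilenberg--Zilber and K\"unneth theorems. As $k$ varies, these last groups resolve $\hK^*F$ by the first claim. Therefore $\hK^*F^\bullet\to\hK^*F$ is acyclic.
\end{proof}

So a Leray--Hirsch sequence gives a fiber sequence $\hat F\to\hat X\to\hat B$, including all components, and long exact sequences
\begin{equation}\label{les}
\cdots\to E_2^{s,t}(F)\to E_2^{s,t}(X)\to E_2^{s,t}(B)\xrightarrow{\delta}E_2^{s+1,t}(F)\to\cdots.
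\end{equation}
Suppose all three $E_2$-terms vanish for $t<t_0$. Applying $\Tot P_{t_0}$ to the resolutions shows that the boundary map $\partial:\pi_2\hat B\to\pi_1\hat F$ satisfies
\begin{equation}\label{boundary}
e\partial=\pm\delta e .
\end{equation}

\section{\bf Infinite loop spaces and the $E_2$-term}

The group $\tilde K^0(X;\Z_p)$ has Adams operations $\psi^k$ for $k\in\Gamma=\Z_p^\times$, and an operation $\theta$ with $\psi^px=x^p+p\theta x$. We give $K^{-1}(X;\Z_p)$ the operations of $\tilde K^0(\Sigma X;\Z_p)$. For connected $X$, let $M(X)$ be the augmentation ideal of $\hK^*X$ modulo the closure of its square, and let $M^t(X)$ be its part in degree $t$ mod $2$. The operations induce commuting linear maps on $M(X)$. Put
\[
\Theta=\Z_p[[\theta]],\qquad\Lambda=\Theta[[\Gamma]].
\]
Modules over these rings will be profinite, and $\Hom$, $\Ext$ and group cohomology will be continuous. Let $\Z_p(m)$ be the $\Gamma$-module $\Z_p$ with $\psi^k=k^m$, and put $\Theta(m)=\Theta\otimes\Z_p(m)$. For $m\ge2$, let $L_m$ be the $\Lambda$-module $\Z_p(m)$ with $\theta=p^{m-1}$. Thus $M(S^{2m})$ and $M(S^{2m-1})$ are both $L_m$.

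A \emph{free algebra} is the completed free strictly commutative $\Z_p$-algebra on a torsion free $\Z/2$-graded abelian pro-$p$ group. It is a power series algebra on the even part tensored with a completed exterior algebra on the odd part.

\begin{theorem}[Theorem 8.3 of \cite{B96}, special case]\label{bousfield}
Let $E$ be a $2$-connected spectrum with $\hK^*E$ torsion free. Then $\hK^*\Omega^\infty E$ is naturally isomorphic to the free complete $\theta$-ring $W(\hK^*E)$, which is a functor of the graded profinite group $\hK^*E$ alone. It is the free algebra on the classes $\theta^ix$, where $i\ge0$ and $x$ runs through a topological basis of $\hK^*E$.
\end{theorem}

In particular $M(\Omega^\infty E)=\Theta\hot\hK^*E$. For any $2$-connected admissible $X$, the group $M(X)$ is a quotient of $M(R_3X)$ and so is a $\Lambda$-module. Here and below we use that a spectrum which is bounded above is $K/p$-acyclic, so that $\tau_{\ge3}$ does not change $\hK^*$.

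For a spectrum $E$ put $C^\bullet(E)=(K^{\wedge(\bullet+1)}\wedge E)^\wedge$. Its totalization is $L_{K(1)}E$, the $p$-completion of $E_K$ (see \cite{B79}, \cite{DH}). A \emph{$v_1$-equivalence} is a map inducing an isomorphism in $v_1^{-1}\pi_*(-;\Z/p)$. The next theorem is the analogue for $2$-connected covers of the construction in Section 3 of \cite{BT2}.

\begin{theorem}\label{infinite-loop}
For $E$ as in Theorem \ref{bousfield}, $\Omega^\infty E\to\Omega^\infty\tau_{\ge3}C^\bullet(E)$ is a resolution. The map $\Omega^\infty E\to\widehat{\Omega^\infty E}$ is a $v_1$-equivalence.
\end{theorem}

\begin{proof}
Each $C^s(E)$ is pro-free. The augmented simplicial group $\hK^*C^\bullet(E)\to\hK^*E$ has extra degeneracies, and $W$ preserves them. This proves the first claim. The map $\Tot\tau_{\ge3}C^\bullet(E)\to L_{K(1)}E$ has cofiber $\Tot\tau_{\le2}C^\bullet(E)$, which is bounded above, so the map is a $v_1$-equivalence. So is $E\to L_{K(1)}E$, by \cite{B79}, and the second claim follows.
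\end{proof}

Call a $2$-connected admissible space $X$ \emph{regular} if $M(Y^\bullet)\to M(X)$ is acyclic for one, and hence for every, resolution $Y^\bullet$.

\begin{theorem}\label{E2}
Let $X$ be $2$-connected and admissible, so that $E_2^{*,2}(X)=0$.
\begin{enumerate}
\item If $X$ is regular, there is a natural isomorphism
\[
E_2^{s,t}(X)\cong\Ext^s_\Lambda(M^t(X),L_{\lceil t/2\rceil}),\qquad s\ge0,\ t\ge3.
\]
\item If $\hK^*X$ is a free algebra, then $X$ is regular.
\item If $F\to X\to B$ is a Leray--Hirsch sequence of $2$-connected spaces, then $M(F)$ is the cokernel of $M(B)\to M(X)$. If this map is injective and $X$ and $B$ are regular, then $F$ is regular and (\ref{les}) is the long exact sequence of $\Ext$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Y^\bullet=R_3^{\bullet+1}X$.

(i) Let $Y=\Omega^\infty\tau_{\ge3}N$ with $N$ pro-free. Since $\hK^*K=\Z_p[[\Gamma]]$, Theorem \ref{bousfield} shows that $\hK^*Y$ is free and that $M(Y)$ is a product of copies of $\Lambda$, one for each wedge summand of $N$. So $M(Y)$ is projective. For $t\ge3$ the map
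\[
\pi_tY\longrightarrow\Hom_\Lambda(M^t(Y),M^t(S^t))
\]
is an isomorphism, both sides being the completed sum of one $\Z_p$ for each summand of the parity of $t$. Apply this to the projective resolution $M(Y^\bullet)$ of $M(X)$.

(ii) Put $A_s=\hK^*Y^s$ and $A_{-1}=\hK^*X$. We construct, by induction on $s\ge-1$, maps of augmented algebras $h:A_s\to A_{s+1}$ with $d_0h=1$ and $d_{i+1}h=hd_i$. By acyclicity $A_\bullet\to A_{-1}$ is a trivial Kan fibration. So the faces map $A_{s+1}$ onto the algebra of tuples $(a_0,\dots,a_{s+1})$ in $A_s$ with $d_ia_j=d_{j-1}a_i$ for $i<j$. The rule $a\mapsto(a,hd_0a,\dots,hd_sa)$ is an algebra map from $A_s$ to this algebra of tuples. It lifts to $A_{s+1}$ because $A_s$ is free. The maps $M(h)$ then contract $M(Y^\bullet)\to M(X)$.

(iii) The first claim follows from $\hK^*X\cong\hK^*B\hot\hK^*F$. The rest follows from the short exact sequence
\[
0\to M(R_3^{\bullet+1}B)\to M(R_3^{\bullet+1}X)\to M(F^\bullet)\to0
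\]
of complexes of projectives given by Theorem \ref{fiber}.
\end{proof}

\begin{lemma}\label{loop}
If $G$ is a simply connected compact Lie group, then $BG$ is regular, and $\hat G\simeq\Omega\widehat{BG}$ as spaces under $G$.
\end{lemma}

\begin{proof}
The ring $\hK^*BG$ is a power series ring in even degree \cite{AS}, so $BG$ is regular. Each term of $Y^\bullet=R_3^{\bullet+1}BG$ is a completed weak product of copies of $BSU$, so $\Omega Y^s$ is standard. The cohomology suspension identifies $\hK^*\Omega Y^s$ with the completed exterior algebra on $M(Y^s)$, by Theorem \ref{bousfield}. It identifies $\hK^*G$ with the exterior algebra on $M(BG)$, by \cite{H}. Applying the exterior algebra functor to the maps $M(h)$ above shows that $G\to\Omega Y^\bullet$ is a resolution.
\end{proof}

\begin{lemma}\label{ext}
Let $M$ be a $\Lambda$-module which is free of finite rank over $\Z_p$, and let $a,m\ge2$.
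\begin{enumerate}
\item $\Ext^s_\Lambda(M,L_m)$ is finitely generated over $\Z_p$. For $s>2$ it is finite, and it is zero if $p$ is odd.
\item $\Ext^s_\Lambda(L_a,L_m)$ is finite if $a\ne m$. If $a=m$ it has rank $1,2,1$ for $s=0,1,2$.
\item Let $p$ be odd. Then $\Ext^2_\Lambda(L_a,L_2)$ is $\Z_p$ if $a=2$, is $\Z/p$ if $a>2$ and $(p-1)\mid(a-2)$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be odd and let $r$ be a topological generator of $\Gamma$. The Koszul complex of the operators $\theta\otimes1-1\otimes\theta$ and $\psi^r\otimes1-1\otimes\psi^r$ on $\Lambda\otimes_{\Z_p}M$ is a finite free resolution of $M$ of length two. This gives (i). It also shows that $\Ext_\Lambda^*(L_a,L_m)$ is the Koszul cohomology of the two elements $p^{m-1}-p^{a-1}$ and $r^m-r^a$ of $\Z_p$, which gives (ii). In particular
\[
\Ext^2_\Lambda(L_a,L_2)=\Z_p/(p-p^{a-1},\,r^2-r^a),
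\]
which gives (iii).

For $p=2$ the same complex with $r=5$ computes $\Ext$ over $\Theta[[1+4\Z_2]]$. Now (i) and (ii) follow from the Hochschild--Serre spectral sequence for the remaining factor $\{\pm1\}$ of $\Gamma$, which acts trivially when $a=m$.
\end{proof}

\section{\bf Some fiber sequences for spheres}

\subsection{Odd spheres}
Let $d=2n+1\ge3$. Let $D=D_pS^d$ be the $p$th extended power of $S^d$, and consider the James--Hopf fiber sequence
\begin{equation}\label{JH}
F\longrightarrow QS^d\xrightarrow{\ j\ }QD .
\end{equation}
At $p$, the space $D$ is $\Sigma^d$ of the quotient of $B\Sigma_p$ by its $2(p-1)n$-skeleton. Its reduced $p$-adic $K$-cohomology is therefore $\Z_p(n+1)$ in odd degree, like that of $S^d$.

\begin{theorem}[Mahowald \cite{M}, Thompson \cite{T}; see also \cite{MT}, \cite{AM}]\label{mahowald}
At every prime the lift $S^d\to F$ of the inclusion $S^d\to QS^d$ is a $v_1$-equivalence.
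\end{theorem}

The fiber of $S^d\to F$ is $(2d-3)$-connected by the Freudenthal theorem, hence is $3$-connected. By Lemma \ref{acyclic} this fiber and its loop space are $K/p$-acyclic. So $S^d\to F$ and $\Omega S^d\to\Omega F$ are $K/p$-equivalences.

Clearly $\hK^*QS^d\to\hK^*S^d$ is onto. The map $\Omega S^{2n+1}\to QS^{2n}$ is stably the wedge of the inclusions $S^{2nk}\to D_kS^{2n}$ of bottom cells \cite{CMT}. As $D_kS^{2n}$ is the Thom space of a complex bundle, this map too is onto in $\hK^*$. Thus (\ref{JH}) and its loop sequence are Leray--Hirsch sequences, and there are fiber sequences
\begin{gather}
\widehat S^{2n+1}\longrightarrow\widehat{QS^{2n+1}}\longrightarrow\widehat{QD},\label{JHhat}\\
\widehat{\Omega S^{2n+1}}\longrightarrow\widehat{QS^{2n}}\longrightarrow\widehat{\Omega QD}.\label{JHloop}
\end{gather}
For $p$ odd, (\ref{JHhat}) is the sequence used in \cite{BT2}.

Both $M(QD)$ and $M(QS^d)$ are $\Theta(n+1)$. The cokernel of $j^*$ is $M(S^d)=\Theta/(\theta-p^n)$. Hence
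\begin{equation}\label{jstar}
j^*=u(\theta)(\theta-p^n)\quad\text{for a unit }u(\theta)\in\Theta .
\end{equation}
The cohomology suspension $\sigma:K^{-1}(X;\Z_p)\to\tilde K^0(\Omega X;\Z_p)$ kills decomposables. It satisfies $\sigma\theta=\psi^p\sigma$, because $\theta(\beta x)=\beta\psi^px$ for the Bott class $\beta$. It also carries the generators for $QS^d$ and $QD$ to those for their loop spaces. Since $\psi^p=p\theta$ on even indecomposables, for $n\ge2$ we get $(\Omega j)^*=u(p\theta)(p\theta-p^n)$. By Theorem \ref{E2}(iii), $\Omega S^{2n+1}$ is then regular, and after a change of generator we have an exact sequence
\begin{equation}\label{MJ}
0\to\Theta(n)\xrightarrow{\ p\theta-p^n\ }\Theta(n)\to M(\Omega S^{2n+1})\to0,\qquad n\ge2 .
\end{equation}

\subsection{Even spheres}
Let $d=2n\ge2$. A half-spin representation restricts to a generator of the reduced $K$-theory of the fiber in
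\begin{equation}\label{spin}
S^{2n}\longrightarrow B\Spin(2n)\longrightarrow B\Spin(2n+1),
\end{equation}
so this is a Leray--Hirsch sequence.

Suppose $n\ge2$. The modules $M$ of the two classifying spaces are free of rank $n$ over $\Z_p$. By the Chern character they are rationally sums of modules $L_a$. For $B\Spin(2n+1)$ the indices are $a=2,4,\dots,2n$, and for $B\Spin(2n)$ they are $a=2,4,\dots,2n-2$ and $a=n$. The cokernel of the map between them is $M(S^{2n})=L_n$. The kernel is therefore torsion free of rank one and rationally $L_{2n}$. So we have an exact sequence, split after inverting $p$,
\begin{equation}\label{four}
0\to L_{2n}\to M(B\Spin(2n+1))\to M(B\Spin(2n))\to L_n\to0 .
\end{equation}

For $n=1$, the space $B\Spin(2)$ is $K/p$-equivalent to $K(\Z_p,2)$, a retract of $BU^\wedge$. So its $p$-adic $K$-completion is $K(\Z_p,2)$, and its $E_2$-term is $\Z_p$ in bidegree $(0,2)$.

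\begin{lemma}\label{two}
At every prime there is a map $\widehat S^3\to\widehat S^2$ which is bijective on $\pi_0$ and on $\pi_1$.
\end{lemma}

\begin{proof}
By (\ref{spin}) and Lemma \ref{loop} there is a fiber sequence $\widehat S^3\to\widehat S^2\to K(\Z_p,2)$. The map $S^2\to\widehat S^2$ factors through $(S^2)^\wedge$, so $\pi_2\widehat S^2\to\Z_p$ is onto.
\end{proof}

\subsection{The $E_2$-term of a sphere}
Put $s_0=2$ if $d$ is odd and $s_0=3$ if $d$ is even, and let $w$ be as in Theorem \ref{main}.

\begin{theorem}\label{E2sphere}
Let $d\ge2$. The groups $E_2^{s,t}=E_2^{s,t}(S^d)$ are finitely generated over $\Z_p$ and vanish unless $t\equiv d \pmod 2$.
\begin{enumerate}
\item If $s>s_0$ or $s=t$, then $E_2^{s,t}$ is finite, and it is zero for $p$ odd.
\item Let $d\ge3$. Then $E_2^{s,t}=0$ for $t\le s_0$. The groups $E_2^{s,d}$ have rank $1,2,1$ for $s=0,1,2$. If $d$ is even, the groups $E_2^{s,2d}$ have rank $1,2,1$ for $s=1,2,3$. All other groups are finite.
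\item If $d\ge3$ and $p$ is odd, then $E_2^{s_0,s_0+1}\cong\Ext^2_\Lambda(L_w,L_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $d$ odd, $\hK^*S^d$ is free and $M(S^d)=L_w$, so everything follows from Theorem \ref{E2} and Lemma \ref{ext}. For $d$ even, apply (\ref{les}) to (\ref{spin}). Then Lemma \ref{ext}(i) gives the opening statement and (i). The rational splitting of (\ref{four}) and Lemma \ref{ext}(ii) give (ii). Finally, for $p$ odd $E_2^{3,4}$ is the cokernel of
\[
\Ext^2_\Lambda(M(B\Spin(d)),L_2)\longrightarrow\Ext^2_\Lambda(M(B\Spin(d+1)),L_2).
\]
Break (\ref{four}) into two short exact sequences. All their terms are torsion free, so $\Ext^3$ vanishes on them. The cokernel is therefore $\Ext^2_\Lambda(L_d,L_2)$.
\end{proof}

\section{\bf The completion of a sphere at an odd prime}

In this section $p$ is odd.

\begin{theorem}\label{odd}
Let $d\ge2$.
\begin{enumerate}
\item $\widehat S^d$ is path connected, and $\pi_1\widehat S^d\cong\Ext^2_\Lambda(L_w,L_2)$.
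\item For $d\ge3$, $\pi_2\widehat S^d$ is a finitely generated $\Z_p$-module. Its rank is $2$ for $d=3$, is $1$ for $d=4$, and is $0$ for $d\ge5$.
\item For $d\ge5$, the map from $S^d$ to the universal cover $U$ of $\widehat S^d$ is a $K/p$-equivalence.
\end{enumerate}
\end{theorem}

We first need a lemma, which for odd spheres goes back to \cite{BT1}.

\begin{lemma}\label{v1}
For $d\ge3$ the map $S^d\to\widehat S^d$ is a $v_1$-equivalence.
\end{lemma}

\begin{proof}
Consider the class of spaces $X$ for which $X\to\hat X$ is a $v_1$-equivalence. If it contains two terms of a Leray--Hirsch sequence, it contains the third. By Theorems \ref{infinite-loop} and \ref{mahowald} and the sequence (\ref{JH}), it contains the odd spheres of dimension at least $3$. For $k\ge2$ there are fiber sequences
\begin{gather*}
\Spin(2k-1)\to\Spin(2k)\to S^{2k-1},\\
\Spin(2k-1)\to\Spin(2k+1)\to V_2(\mathbf R^{2k+1}),
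\end{gather*}
and the last base is $p$-locally $S^{4k-1}$. Since $p$ is odd, the $p$-local cohomology of these spaces is torsion free and restriction to the fiber is onto. The same then holds for $\hK^*$, so both are Leray--Hirsch sequences. Starting from $\Spin(3)=S^3$, we find that the class contains $\Spin(k)$ for all $k\ge3$. It contains their classifying spaces by Lemma \ref{loop}, and so contains $S^{2n}$ for $n\ge2$ by (\ref{spin}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
By Lemma \ref{two} we may assume $d\ge3$. Put $t_0=s_0+1$. By Theorem \ref{E2sphere}, $E_2^{s,t}$ vanishes for $t<t_0$ and for $s=t$. If $t>t_0$ and $E_2^{s,t}\ne0$, then $t\ge s_0+3$ and $s\le s_0$, so $t-s\ge3$. Lemma \ref{tower} now shows that $\widehat S^d$ is connected, with $\pi_1=E_2^{s_0,t_0}$ and $\pi_2=E_2^{s_0-1,t_0}$. This proves (i) and (ii).

For (iii), lift $S^d\to U$ to the $3$-connected cover $U\langle3\rangle$. The fiber of the lift is $2$-connected, and has no $v_1$-periodic homotopy by Lemma \ref{v1}. So the lift is a $K/p$-equivalence by Lemma \ref{acyclic}. As $\pi_2U$ is finite, Lemma \ref{cover} shows that
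\[
K_*(S^d;\Z/p)\longrightarrow K_*(U;\Z/p)
\]
is onto. It is also one-to-one, because the composite $S^d\to U\to\widehat S^d\to R_2S^d$ is one-to-one in $K_*(-;\Z/p)$.
\end{proof}

\section{\bf The completion of a sphere at the prime $2$}

In this section $p=2$.

\begin{theorem}\label{even}
For every $d\ge2$ the space $\widehat S^d$ is not path connected.
\end{theorem}

We will write $\widehat S^d$ as the fiber of a map which is not onto on $\pi_1$. The group $\Gamma$ has the subgroup $1+4\Z_2$, of index $2$ and cohomological dimension $1$. By the transfer,
\begin{equation}\label{killed}
\Ext^2_\Lambda(\Theta(a),L_2)=H^2(\Gamma;\Z_2(2-a))\quad\text{is killed by $2$.}
\end{equation}

\begin{lemma}\label{classes}
Let $d=2n+1\ge3$ and $D=D_2S^d$.
\begin{enumerate}
\item There is $y\in\pi_1\widehat{QD}$ with $e(y)\ne0$ in $E_2^{2,3}(QD)$.
\item If $n$ is even, there is $z\in\pi_2\widehat{\Omega QD}$ with $e(z)\ne0$ in $E_2^{2,4}(\Omega QD)$.
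\end{enumerate}
\end{lemma}

\begin{proof}
We regard $D$ as a spectrum, and begin by identifying $KO\wedge D$. Let $T_k$ be the Thom spectrum of $k$ times the canonical line bundle over $\mathbf{R}P^\infty$, so that $D=\Sigma^dT_d$. Choose $\epsilon=\pm1$ with $d\equiv\epsilon\pmod 4$. Four times the line bundle is a spin bundle, so
\[
KO\wedge D\simeq\Sigma^{2d-\epsilon}KO\wedge T_\epsilon\simeq\Sigma^\epsilon KO\wedge T_\epsilon .
\]
The transfer $T_0=T_1\vee S^0\to S^0$ restricts to a $K/2$-equivalence on $T_1$, since the regular representation gives a generator of $\tilde K^0(\mathbf RP^\infty;\Z_2)$. The fiber of the transfer is $T_{-1}$. So $T_1$ and $T_{-1}$ are both $K(1)$-locally equivalent to $S^0$, and
\[
L_{K(1)}(KO\wedge D)\simeq\Sigma^\epsilon KO^\wedge .
\]
The spectrum $L_{K(1)}D$ is the fiber of $\psi^3-1$ on this spectrum \cite{B79}. The automorphism $\psi^3$ is the identity on groups of order two. Hence for $i=1,2$ the class $\eta^i\in\pi_iKO^\wedge$ lifts to a class $a_i\in\pi_{\epsilon+i}L_{K(1)}D$.

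Next we find the filtration of $a_i$ in the spectral sequence of $C^\bullet(D)$,
\[
H^s(\Gamma;\pi_t(K\wedge D)^\wedge)\Longrightarrow\pi_{t-s}L_{K(1)}D
\]
(see \cite{DH}). It is concentrated in odd $t$. The corresponding spectral sequence for $KO$ is the homotopy fixed point spectral sequence of $\{\pm1\}$, in which $\eta^i$ has filtration exactly $i$. So $a_i$ has filtration at most $i$, and of the same parity as $i$. The Hurewicz image of $a_2$ in the torsion free group $\pi_*(K\wedge D)^\wedge$ is the image of $\eta^2$, so it is zero. Therefore $a_i$ has filtration exactly $i$.

We claim that $\pi_1L_{K(1)}D$ contains a class $b$ of filtration exactly $2$. If $\epsilon=-1$, take $b=a_2$. If $\epsilon=1$, then $n$ is even and $-1\in\Gamma$ acts by $-1$ on $\pi_3(K\wedge D)^\wedge=\Z_2(1-n)$. The cohomology of $\{\pm1\}$ with these coefficients is $0,\Z/2,0$ in degrees $0,1,2$. Since $\Gamma/\{\pm1\}\cong\Z_2$, the Hochschild--Serre spectral sequence gives
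\[
H^s(\Gamma;\Z_2(1-n))\cong H^{s-1}(\Z_2;\Z/2)\cong\Z/2,\qquad s=1,2.
\]
Multiplication by a generator of $H^1(\Gamma;\Z_2)$ carries the first of these groups onto the second. That generator detects the usual class $\zeta\in\pi_{-1}L_{K(1)}S^0$. So $b=\zeta a_1$ is represented by the nonzero element in bidegree $(2,3)$. This element is not a boundary, since the group in bidegree $(0,2)$ is zero. The claim follows.

Finally we pass to the unstable resolution of Theorem \ref{infinite-loop}. For $i\ge1$ and any cosimplicial spectrum $C^\bullet$, the map
\[
\pi_i\Tot\tau_{\le2}C^\bullet\longrightarrow\pi_i\Tot_1\tau_{\le2}C^\bullet
\]
is one-to-one. So a class of filtration $2$ in $\pi_i\Tot C^\bullet$ lifts to $\pi_i\Tot\tau_{\ge3}C^\bullet$. In this way $b$ lifts to $y\in\pi_1\widehat{QD}$. If $e(y)$ were zero, $b$ would lift to $\Tot\tau_{\ge4}C^\bullet(D)$. Since $\pi_1\Tot_2\tau_{\ge4}C^\bullet(D)=0$, it would then have filtration at least $3$. This proves (i).

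If $n$ is even, then $\epsilon=1$, and $a_2$ is a class of filtration exactly $2$ in $\pi_2L_{K(1)}\Sigma^{-1}D$. It lifts to $z\in\pi_2\widehat{\Omega QD}$. The homotopy of $C^\bullet(\Sigma^{-1}D)$ is in even degrees, so $e(z)\in E_2^{2,4}$ is defined. It is nonzero by the same argument with $\tau_{\ge5}$ in place of $\tau_{\ge4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Let $d=2n+1$. The operation $\theta$ acts on $L_2$ by $2$. So by (\ref{jstar}) the map $E_2^{2,3}(QS^d)\to E_2^{2,3}(QD)$ is multiplication by $u(2)(2-2^n)$, which is zero by (\ref{killed}). By naturality of $e$, the class $y$ of Lemma \ref{classes} is not in the image of $\pi_1\widehat{QS^d}$. By (\ref{JHhat}), $\widehat S^d$ is not connected. Lemma \ref{two} then gives the case $d=2$.

Now let $d=2n\ge4$, and write $J_k=\Omega S^{2k+1}$. James's $2$-local fiber sequence
\[
S^{2n}\longrightarrow J_n\xrightarrow{\ H\ }J_{2n}
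\]
is a Leray--Hirsch sequence. So it is enough to show that $\pi_1\hat J_n\to\pi_1\hat J_{2n}$ is not onto. Both spaces are regular with $M$ in even degree, so there are edge maps
\[
e:\pi_1\hat J_k\longrightarrow E_2^{3,4}(J_k)=\Ext^3_\Lambda(M(J_k),L_2),\qquad k=n,\,2n.
\]

Put $M=M(J_{2n})$. By (\ref{MJ}), as $\Theta$-modules $M=\Theta/(2\theta-2^{2n})$ and $M/2=\Theta/2$. For both of them $\Ext^*_\Theta(-,L_2)$ is concentrated in degree one, where
\[
\Ext^1_\Theta(M,L_2)=\Z_2/(4-2^{2n})=\Z/4,\qquad\Ext^1_\Theta(M/2,L_2)=\Z/2 .
\]
For these two modules, change of rings gives a natural isomorphism
\[
\Ext^3_\Lambda(-,L_2)\cong H^2(\Gamma;\Ext^1_\Theta(-,L_2)).
\]
Let
\[
\rho:E_2^{3,4}(J_{2n})=H^2(\Gamma;\Z/4)\longrightarrow H^2(\Gamma;\Z/2)
\]
be reduction of coefficients. We show that $\rho e$ vanishes on the image of $\pi_1\hat J_n$, but not on all of $\pi_1\hat J_{2n}$.

The operation $\psi^3$ acts on $M(J_k)$ by $3^k$. So the image of $H^*:M\to M(J_n)$ is torsion. The torsion subgroup of $M(J_n)=\Theta/(2(\theta-2^{n-1}))$ is killed by $2$, and hence $H^*$ factors through $M/2$. Every composite $\Z/2\to\Z/4\to\Z/2$ is zero. Thus $\rho H_*=0$ on $E_2^{3,4}(J_n)$, which is the first assertion.

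For the second, take $D=D_2S^{4n+1}$ and let $z$ be as in Lemma \ref{classes}(ii). The boundary map of (\ref{JHloop}) gives $\partial z\in\pi_1\hat J_{2n}$, and $e(\partial z)=\pm\delta e(z)$ by (\ref{boundary}). By Theorem \ref{E2}(iii) and (\ref{MJ}), the map
\[
\delta:H^2(\Gamma;\Z_2(2-2n))\longrightarrow H^2(\Gamma;\Z/4)
\]
is induced by the connecting map $\Z_2=\Hom_\Theta(\Theta,L_2)\to\Ext^1_\Theta(M,L_2)$, which is onto. So $\rho\delta$ is reduction mod $2$. Its kernel is $2H^2(\Gamma;\Z_2(2-2n))$, which is zero by (\ref{killed}). Since $e(z)\ne0$, we get $\rho e(\partial z)\ne0$.
\end{proof}

\section{\bf Conclusion}

It remains to pass from the $p$-adic completion to the $p$-local one. Let $X=S^d$ with $d\ge2$, and let $X\to Z^\bullet$ be the resolution defined by the triple $\Omega^\infty\tau_{\ge2}(K\wedge-)$ on simply connected spaces. It splits after smashing with $K$. By induction each $Z^s$ is a localized weak product of copies of $BU$ and $SU$, so it is injective and has free $K$-homology. Hence $\Tot Z^\bullet=\hat X_K$.

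The termwise $p$-completion $Y^\bullet$ of $Z^\bullet$ is a resolution in the sense of Section 2. The terms of $Z^\bullet_\Q$ are products of rational Eilenberg--Mac\,Lane spaces, and $X\to Z^\bullet_\Q$ is acyclic in rational homology, which is a natural summand of $K_*\otimes\Q$. So it is a weak resolution with respect to $H\Q$-modules. By \cite{B03} its totalization is the Bousfield--Kan $\Q$-completion of $X$, which is $X_\Q$. Totalizing the arithmetic squares \cite{DDK} of the spaces $Z^s$ gives a natural fiber square
\begin{equation}\label{square}
\begin{tikzcd}
\hat X_K \arrow{r}\arrow{d} & \hat X\arrow{d}\\
X_\Q\arrow{r} & A
\end{tikzcd}
\end{equation}
where $A=\Tot Y^\bullet_\Q$. We have $\pi^s\pi_tY^\bullet_\Q=E_2^{s,t}(X)\otimes\Q$. So $A$ is connected at every prime, by Theorem \ref{E2sphere}(i) and Lemma \ref{tower}(i). It follows that $\pi_0\hat X_K\to\pi_0\hat X$ is onto, and that the preimage of the base component is the set of cosets of the image of $\pi_1\hat X$ in $\pi_1A$.

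\begin{proof}[Proof of Theorem \ref{main}]
Part (i) now follows from Theorem \ref{even}. Let $p$ be odd. By Theorem \ref{E2sphere} and Lemma \ref{tower}(iii),
\[
\pi_iA=\pi_i\hat X\otimes\Q,\qquad i\ge1 .
\]
The groups $\pi_1\hat X$ and $\pi_2\hat X$ that we need are given by Theorem \ref{odd} and Lemma \ref{ext}(iii). For $d\ge3$ the square (\ref{square}) gives an exact sequence
\[
\pi_2\hat X\to\pi_2A\to\pi_1\hat X_K\to\pi_1\hat X\to\pi_1A .
\]

If $d=2$ or $3$, then $\pi_1\hat X=\Z_p$, so $\pi_0\hat X_K=\Q_p/\Z_p=\Z/p^\infty$. For $d=3$ the last map of the sequence is one-to-one, and the first has cokernel $(\Z/p^\infty)^2$. This is (ii).

If $d\ge4$, then $\pi_1\hat X$ is finite, so $\pi_1A=0$ and $\hat X_K$ is connected. For $d=4$ the first map of the sequence has cokernel $\Z/p^\infty$, while $\pi_1\hat X$ is $\Z/3$ for $p=3$ and zero for $p\ge5$. This is (iii).

Let $d\ge5$. Then $A$ is $2$-connected, so the fiber of $X_\Q\to A$ is a simply connected rational space. It is also the fiber of $\hat X_K\to\hat X$. Hence $\pi_1\hat X_K=\pi_1\hat X$, which is the group stated in (iv). Moreover the universal cover of $\hat X_K$ is $U'=U\times_AX_\Q$, and $U'\to U$ is a mod $p$ homology equivalence. By Theorem \ref{odd}(iii), $X\to U'$ is a $K/p$-equivalence. It is also a rational equivalence, because $U\to A$ is one. So it is a $K_*$-isomorphism. The space $U'$ is the fiber of $\hat X_K\to K(\pi_1\hat X_K,1)$, so it is $K$-local by Lemma \ref{local}. Thus $U'=X_K$, which finishes (iv).

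Finally, suppose $X\to\hat X_K$ is a $K_*$-isomorphism. Then it is a rational homology isomorphism, so $\hat X_K$ is connected. By Lemma \ref{local}, $\pi_1\hat X_K$ has no nonzero $\Z_{(p)}$-module as a quotient. So $S^d$ is $K$-bad in cases (i), (ii) and (iii), and in case (iv) when $(p-1)\mid(w-2)$. In the remaining cases $\hat X_K=X_K$, and $S^d$ is $K$-good. Since $(p-1)\mid(w-2)$ holds automatically when $p=2$ or $d\le3$, this is the stated criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{further}]
(i) Repeat the construction of (\ref{square}) with $KU$ in place of $K$. The upper right corner becomes the product over all $p$ of the $p$-adic $K$-completions of $S^d$. The lower right corner is the totalization of a cosimplicial space with
\[
\pi^t\pi_t=\Q\otimes\prod_pE_2^{t,t}(S^d).
\]
This group is zero by Theorem \ref{E2sphere}(i), so that corner is connected. Hence $\pi_0\widehat S^d_{KU}$ maps onto the set of components of the $2$-adic completion, which has more than one element by Theorem \ref{even}.

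(ii) Consider (\ref{square}) for $S^3$ at any prime. By Theorem \ref{E2sphere}(ii) and Lemma \ref{tower}(ii),
\[
\pi_1A=\Ext^2_\Lambda(M(S^3),L_2)\otimes\Q\cong\Q_p .
\]
The map $\pi_1\widehat S^3\to\pi_1A$ factors through the finitely generated $\Z_p$-module $E_2^{2,3}(S^3)$. So its cokernel $P\subset\pi_0\widehat S^3_K$ is an infinite divisible group. A self-map of $S^3$ of degree $k\ne0$ acts on $P$ as multiplication by $k$, which is onto.

Choose $f:S^3\to X$ nonzero in rational homology, and a map $X\to K(\Q,3)=S^3_\Q$ whose composite with $f$ is essential. The space $S^3_\Q$ is a telescope of copies of $S^3$ and $X$ is finite. So this map factors through some $g:X\to S^3$, and $gf$ has nonzero degree. The image of $g_*:\pi_0\hat X_K\to\pi_0\widehat S^3_K$ therefore contains $P$.
\end{proof}

\section{\bf Appendix}

\begin{lemma}\label{tower}
Let $Y^\bullet$ be a cosimplicial pointed space with simply connected terms. Put $E^{s,t}=\pi^s\pi_tY^\bullet$, and suppose $E^{t,t}=0$ for all $t$.
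\begin{enumerate}
\item $\Tot Y^\bullet$ is path connected.
\item Suppose $E^{s,t}=0$ whenever $t<t_0$, and also whenever $t>t_0$ and $0\le t-s\le k$. Then $e:\pi_i\Tot Y^\bullet\to E^{t_0-i,t_0}$ is an isomorphism for $1\le i\le k$.
\item Suppose $E^{s,*}=0$ for all large $s$, and $E^{t-1,t}\ne0$ for at most one $t$. Then $\pi_1\Tot Y^\bullet$ is abelian, and $\pi_i(\Tot Y^\bullet)\otimes\Q\cong\pi_i\Tot(Y^\bullet_\Q)$ for $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{layers}) the fibers in the tower $\{\Tot P_tY^\bullet\}$ are connected. By induction every stage is connected, and the maps are onto on $\pi_1$. So $\lim^1\pi_1$ is trivial, and the Milnor sequence gives (i).

In (ii) the fibers beyond stage $t_0$ are $k$-connected. The tower is then constant on $\pi_i$ for $i\le k$ and onto on $\pi_{k+1}$, and we use the Milnor sequence again.

In (iii) the fundamental group of each stage is a quotient of a single group $E^{t-1,t}$, so it is abelian. The rational statement holds at each stage by induction and the five lemma. For each $i$ the towers of groups $\pi_i$ for $Y^\bullet$ and $Y^\bullet_\Q$ are eventually constant, so the statement holds in the limit.
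\end{proof}

The next lemma is due to Bousfield \cite{B94}. See \cite{BHS} for versions at all heights. We use it together with the fact that a map to a connected space with $K/p$-acyclic fiber is a $K/p$-equivalence.

\begin{lemma}\label{acyclic}
A $2$-connected space $C$ with $v_1^{-1}\pi_*(C;\Z/p)=0$ is $K/p$-acyclic.
\end{lemma}

\begin{proof}
Let $V$ be a $3$-connected suspension of the cofiber of an Adams map between mod $p$ Moore spaces, and let $C\to C'$ be the $V$-nullification. This map is a $K/p$-equivalence because $V$ is $K$-acyclic. It is a $v_1$-equivalence by Section 11 of \cite{B94}. The space $C'$ is $2$-connected.

Since $C'$ is $V$-null, the Adams map acts bijectively on $\pi_i(C';\Z/p)$ for large $i$. These groups therefore vanish, so $\pi_iC'$ is uniquely $p$-divisible for large $i$. Thus $C'$ has the mod $p$ homology of one of its Postnikov sections. That section is built from spaces $K(\pi,i)$ with $i\ge3$, and these are $K/p$-acyclic \cite{AH}.
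\end{proof}

\begin{lemma}\label{cover}
Let $p$ be odd, and let $U$ be simply connected with $\pi_2U$ torsion. Then the $3$-connected cover $U\langle3\rangle\to U$ is onto in $K_*(-;\Z/p)$.
\end{lemma}

\begin{proof}
The map is a composite of two principal fibrations $Z\to Z_{hG}$, with $G=K(\pi_3U,2)$ and $G=K(\pi_2U,1)$. In both cases $K_*(G;\Z/p)$ is even, and every element of the commutative Pontryagin ring $K_0(G;\Z/p)$ satisfies $x^p=x$. Indeed, direct limits and the K\"unneth formula reduce this to $G=\mathbf CP^\infty$, $B\Z/p^a$ and $K(\Z/p^a,2)$. The rings are then the locally constant $\Z/p$-valued functions on $\Z_p$, on $\Z/p^a$, and on a point \cite{AH}.

Every module over such a ring is flat. So the $\Z/2$-graded bar spectral sequence collapses, and gives
\[
K_*(Z_{hG};\Z/p)=K_*(Z;\Z/p)\otimes_{K_0(G;\Z/p)}\Z/p .
\]
This is a quotient of $K_*(Z;\Z/p)$.
\end{proof}

\begin{lemma}[See \cite{Mis}]\label{local}
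For every $\Z_{(p)}$-module $\pi$ the space $K(\pi,1)$ is $K$-local.
\end{lemma}

\begin{proof}
If $F$ is a free $\Z_{(p)}$-module, then $K(F,2)$ is a retract of a weak product of copies of $BU_{(p)}$, so it is injective and hence $K$-local. A free resolution $0\to F_1\to F_0\to\pi\to0$ exhibits $K(\pi,1)$ as the fiber of $K(F_1,2)\to K(F_0,2)$.
\end{proof}

\end{document}
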